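\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}

\title[Weingarten surfaces without star-shapedness]{Weingarten surfaces in the Schwarzschild manifold without star-shapedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the spheres of symmetry are the only closed, embedded, convex hypersurfaces with constant higher order mean curvature in the deSitter-Schwarzschild manifold. Star-shapedness is not assumed, and convexity is needed only near the points where the radial direction is tangential. For the Gauss-Kronecker curvature, uniqueness holds among all closed immersed hypersurfaces. We also show that a smooth, connected isoperimetric surface in the doubled Schwarzschild manifold is a sphere of revolution that is symmetric across the horizon. These results extend theorems of Brendle and Eichmair and of Li, Wei, and Xiong.
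\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Liebmann, every closed surface of constant Gauss curvature in $\mathbb{R}^3$ is round. More generally, let $\sigma_p$ be the $p$-th elementary symmetric function of the principal curvatures. Round spheres are the only closed, connected, embedded hypersurfaces in $\mathbb{R}^n$ on which $\sigma_p$ is constant. This is due to Alexandrov \cite{Alexandrov} for $p=1$ and to Ros \cite{Ros} for $p \geq 2$; see also \cite{Korevaar}. We study the same question in the deSitter-Schwarzschild manifold. Let $n \geq 3$, $m>0$, and $\kappa \in \mathbb{R}$ be such that the interval $I = \{s>0 : 1 - m \, s^{2-n} - \kappa \, s^2 > 0\}$ is non-empty. The manifold in question is $M = S^{n-1} \times I$, with the metric
\[\bar{g} = \frac{1}{1 - m \, s^{2-n} - \kappa \, s^2} \, ds \otimes ds + s^2 \, g_{S^{n-1}}.\]
The hypersurfaces $S^{n-1} \times \{s\}$ are called slices, or spheres of symmetry. Throughout, closed hypersurfaces are smooth, connected, and two-sided.

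\begin{theorem}[S.~Brendle \cite{Brendle}]
\label{brendle}
The slices are the only closed, embedded hypersurfaces of constant mean curvature in $(M,\bar{g})$.
\end{theorem}

For $p \geq 2$, less is known. An embedded hypersurface with outward unit normal $\nu$ is called star-shaped if $\langle \partial_s,\nu \rangle \geq 0$, and convex if its principal curvatures are non-negative. Brendle and Eichmair proved the next result for hypersurfaces with both properties. Li, Wei, and Xiong then observed that the first one suffices.

\begin{theorem}[S.~Brendle, M.~Eichmair \cite{BE}; H.~Li, Y.~Wei, C.~Xiong \cite{LWX}]
\label{known}
The slices are the only closed, embedded, star-shaped hypersurfaces in $(M,\bar{g})$ on which $\sigma_p$ is constant.
\end{theorem}

There are versions of Theorem \ref{known} for quotients and linear combinations of the $\sigma_p$ \cite{Wu-Xia}, and for weighted and shifted curvatures \cite{KLP}, \cite{SWW}. When specialized to the equation $\sigma_p = \text{constant}$ in $(M,\bar{g})$ with $p \geq 2$, they all require star-shapedness. This hypothesis gives a sign to a Ricci curvature term in the Minkowski formula. It also excludes the obvious candidates for a counterexample, namely convex spheres that do not enclose the horizon. Our main result covers these as well:

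\begin{theorem}
\label{main}
Let $\Sigma$ be a closed, embedded hypersurface in $(M,\bar{g})$ on which $\sigma_p$ is constant, where $1 \leq p \leq n-1$. Suppose that, for some $\delta>0$, the principal curvatures are non-negative at all points where $-\delta < \langle \partial_s,\nu \rangle < 0$. Then $\Sigma$ is a slice. In particular, this is the case if $\Sigma$ is either star-shaped or convex.
\end{theorem}

When $p=n-1$, even embeddedness can be dropped. We obtain the full analogue of Liebmann's theorem:

\begin{theorem}
\label{liebmann}
Every closed, immersed hypersurface of constant Gauss-Kronecker curvature $\sigma_{n-1}$ in $(M,\bar{g})$ is a slice.
\end{theorem}

Thus, for $n=3$, star-shapedness can be deleted from Theorem \ref{known} altogether. Theorems \ref{main} and \ref{liebmann} rest on a result that involves no convexity. By a half-hyperplane we mean a set $\{(z,s) \in M : \langle z,a \rangle = 0, \ \langle z,b \rangle \geq 0\}$, where $a,b \in \mathbb{R}^n$ are orthonormal.

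\begin{theorem}
\label{half}
A closed, embedded hypersurface in $(M,\bar{g})$ on which $\sigma_p$ is constant meets every half-hyperplane.
\end{theorem}

For $2 \leq p \leq n-2$, we have not been able to remove the hypothesis on the principal curvatures from Theorem \ref{main}. Theorem \ref{half} shows that a counterexample would have to wrap around the horizon.

In Section \ref{warped} we prove these results for a class of warped products and for a class of concave curvature functions, which includes the quotients of the $\sigma_p$. Unlike \cite{BE} and \cite{LWX}, we use neither a Minkowski formula nor the Heintze-Karcher inequality. If the hypersurface in Theorem \ref{main} is not star-shaped, we show that it lies over a hemisphere. Alexandrov reflection in rotating hyperplanes then makes it a sphere of revolution. The key step is a comparison between the sides of this sphere that face toward and away from the horizon, which shows that they cannot both close up on the axis.

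The same comparison applies to the isoperimetric problem in the doubled Schwarzschild manifold, that is, in $\mathbb{R}^n \setminus \{0\}$ with the metric $(1+|x|^{2-n})^{\frac{4}{n-2}} \, \delta_{ij}$. Here the horizon is the unit sphere, and the inversion in it is an isometry. A region is isoperimetric if no region of equal volume has smaller perimeter. Brendle and Eichmair showed that such regions exist for all volumes, and they found the following alternative:

\begin{theorem}[S.~Brendle, M.~Eichmair \cite{BE}]
\label{alternative}
The boundary of a smooth isoperimetric region in the doubled Schwarzschild manifold either consists of two spheres of symmetry, or is connected and meets the horizon.
\end{theorem}

The first case occurs for large volumes and the second for small volumes. We determine the topology and the symmetries in the second case:

\begin{theorem}
\label{isoperimetric}
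Let $\Omega$ be a smooth isoperimetric region in the doubled Schwarzschild manifold that is not bounded by two spheres of symmetry. Then $\Omega$ is a topological ball. It is invariant under the rotations about an axis and under the reflection across the horizon.
\end{theorem}

Smoothness is automatic for $n \leq 7$.

\section{Convex Weingarten surfaces in warped product manifolds}
\label{warped}

Let $n \geq 3$, and let $M = S^{n-1} \times (0,\bar{r})$ carry the metric $\bar{g} = dr \otimes dr + h(r)^2 \, g_{S^{n-1}}$, where $h$ is smooth and positive. We keep three of the four conditions in \cite{BE}, along with their labels:
\begin{itemize}
\item[(H2)] $h'>0$.
\item[(H3)] $2 \, \frac{h''}{h} - (n-2) \, \frac{1-h'^2}{h^2}$ is non-decreasing.
\item[(H4)] $K := \frac{h''}{h} + \frac{1-h'^2}{h^2}$ is positive.
\end{itemize}
The function in (H3) has derivative $2 \, h^{-n} \, (h^n K)'$, so (H3) says that $h^n K$ is non-decreasing. In the deSitter-Schwarzschild manifold, $h' = \sqrt{1 - m \, h^{2-n} - \kappa \, h^2}$ and $h^n K = \frac{nm}{2}$, and all three conditions hold.

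Let $\Gamma \subset \mathbb{R}^{n-1}$ be an open, convex, symmetric cone that contains the positive cone and on which $\sigma_2>0$. Let $F$ be a smooth symmetric function on $\Gamma$, with partial derivatives $F_i$, such that:
\begin{itemize}
\item[(F1)] $F$ is homogeneous of degree one, $F(1,\hdots,1)=1$, and $F_i>0$.
\item[(F2)] $F$ is concave.
\item[(F3)] $\sum_i F_i \, \lambda_i^2 \geq F^2$.
\end{itemize}
Note that $1 = F(1,\hdots,1) \leq F + \sum_i F_i \, (1-\lambda_i) = \sum_i F_i$.

The basic examples are $F = (H_p/H_l)^{\frac{1}{p-l}}$, where $0 \leq l < p$, $2 \leq p \leq n-1$, and $H_k = \sigma_k/\binom{n-1}{k}$. They are defined on the cone $\Gamma_p = \{\sigma_1>0,\hdots,\sigma_p>0\}$, which is the component of $\{\sigma_p>0\}$ containing the positive cone. For (F1) and (F2), see \cite{CNS}, \cite{Trudinger}. To check (F3), put $H_n=0$. By Newton's inequalities, the ratios $H_{k+1}/H_k$ are non-increasing for $0 \leq k \leq p$, and $F$ is the geometric mean of those with $l \leq k<p$. Since $\sum_i \frac{\partial \sigma_k}{\partial \lambda_i} \, \lambda_i^2 = \sigma_1 \sigma_k - (k+1) \, \sigma_{k+1}$, we get
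\[\sum_i F_i \, \lambda_i^2 = \frac{F}{p-l} \, \Big ( (n-1-l) \, \frac{H_{l+1}}{H_l} - (n-1-p) \, \frac{H_{p+1}}{H_p} \Big ) \geq F^2.\]

Let $\Sigma$ be a closed, immersed hypersurface with unit normal $\nu$ and shape operator $A = \bar{D}\nu$. We call $\Sigma$ a \emph{Weingarten surface} if the eigenvalues $\lambda$ of $A$ lie in $\Gamma$ and $F(\lambda)$ equals a constant $c$. At a maximum point of $r$, the principal curvatures with respect to $\partial_r$ are at least $h'/h>0$. Since $\Gamma$ does not meet the negative cone, $\nu = \partial_r$ at such a point, and $c>0$.

\begin{theorem}
\label{general}
Assume (H2)--(H4) and (F1)--(F3), and let $\Sigma$ be a Weingarten surface in $(M,\bar{g})$.
\begin{itemize}
\item[(i)] If $\Sigma$ is embedded, then it meets every half-hyperplane.
\item[(ii)] If $\Sigma$ is embedded and $A \geq 0$ on $\{-\delta < \langle \partial_r,\nu \rangle < 0\}$ for some $\delta>0$, then $\Sigma$ is a slice.
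\item[(iii)] If $A>0$ everywhere, then $\Sigma$ is a slice.
\end{itemize}
\end{theorem}

Theorems \ref{main}, \ref{liebmann}, and \ref{half} follow from this. Indeed, the case $p=1$ is contained in Theorem \ref{brendle}. If $p \geq 2$ and $\sigma_p$ is constant, choose $\nu$ so that $\nu = \partial_r$ at some maximum point of $r$. There $\lambda$ lies in the positive cone. Hence $\sigma_p>0$ and, by connectedness, $\lambda \in \Gamma_p$ on all of $\Sigma$. For $p=n-1$ this means that $A>0$.

We begin with the star-shaped case. For the basic examples it is known \cite{LWX}, \cite{Wu-Xia}. The auxiliary function in the proof is taken from the work of Montiel \cite{Montiel} and Al\'ias, Impera, and Rigoli \cite{AIR}.

\begin{proposition}
\label{star}
A Weingarten surface with $\langle \partial_r,\nu \rangle \geq 0$ is a slice.
\end{proposition}

\textbf{Proof.}
The vector field $X = h \, \partial_r$ satisfies $\bar{D}X = h' \, \bar{g}$, and it is the gradient of a function $\psi(r)$. Write $X = \xi + u \, \nu$ with $\xi$ tangential, so that $u \geq 0$. In an orthonormal frame on $\Sigma$,
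\[D_i D_j \psi = D_i \xi_j = h' \, \delta_{ij} - u \, A_{ij}, \qquad D_i u = \sum_k A_{ik} \, \xi_k.\]
The Codazzi equations read
\[D_j A_{ki} - D_k A_{ji} = \frac{K u}{h^2} \, (\xi_j \, \delta_{ki} - \xi_k \, \delta_{ji})\]
(cf. \cite{BE}, Section 2). Therefore
\[D_j D_i u = D_\xi A_{ij} + h' \, A_{ij} - u \, (A^2)_{ij} - \frac{K u}{h^2} \, (|\xi|^2 \, \delta_{ij} - \xi_i \, \xi_j).\]
Let $F^{ij} = \partial F/\partial A_{ij}$. Then $\sum F^{ij} A_{ij} = c$ and $\sum F^{ij} D_\xi A_{ij} = 0$. In a frame that diagonalizes $A$, we obtain
\begin{align*}
\sum_{i,j} F^{ij} \, D_i D_j (c \, \psi - u)
&= c \, h' \, \Big ( \sum_i F_i - 1 \Big ) + u \, \Big ( \sum_i F_i \, \lambda_i^2 - c^2 \Big ) \\
&+ \frac{K u}{h^2} \sum_i F_i \, (|\xi|^2 - \xi_i^2).
\end{align*}
All three terms on the right are non-negative. By the strong maximum principle, $c \, \psi - u$ is constant, so they vanish. As $n \geq 3$, the last term gives $u \, |\xi|^2 = 0$. Since $u^2+|\xi|^2 = h^2$, the closed sets $\{u=0\}$ and $\{\xi=0\}$ partition $\Sigma$. The second one is non-empty, so $r$ is constant. Thus $\Sigma$ covers a slice, and slices are simply connected. \\

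Given $z_0 \in S^{n-1}$, let $\rho$ denote the distance from $z_0$ in $S^{n-1}$, and let $O(n-1)$ be the stabilizer of $z_0$. By an \emph{off-center sphere of revolution} we mean a closed, embedded, $O(n-1)$-invariant hypersurface whose profile curve $(r(s),\rho(s))$, parametrized by arc length $s \in [0,L]$, satisfies
\[\rho(0) = \rho(L) = 0, \qquad 0<\rho<\pi \ \text{ and } \ \dot{r}<0 \ \text{ on } (0,L).\]
The next proof uses Alexandrov's reflection method \cite{Alexandrov}, which Korevaar \cite{Korevaar} applied to the equations $\sigma_p = \text{constant}$ in space forms.

\begin{proposition}
\label{reflection}
Suppose that an embedded Weingarten surface $\Sigma$ is disjoint from a half-hyperplane $P$. Then $\Sigma$ is an off-center sphere of revolution, and $\rho<\frac{\pi}{2}$ on $\Sigma$.
\end{proposition}

\textbf{Proof.}
Let $a,b$ be the vectors defining $P$, and let $\phi \in (0,2\pi)$ be the argument of $\langle z,b \rangle + i \, \langle z,a \rangle$ on $M \setminus P$. Then $M \setminus P = (0,2\pi) \times Q$, where $Q$ is diffeomorphic to $\mathbb{R}^{n-1}$, and $\bar{g} = g_Q + \varrho^2 \, d\phi \otimes d\phi$ with $g_Q$ and $\varrho$ independent of $\phi$. We extend this metric to $\mathbb{R} \times Q$, where all the reflections $\phi \mapsto 2\alpha-\phi$ are isometries. The hypersurface $\Sigma$ bounds a compact region $\Omega$ with outward normal $\nu$.

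For $\alpha$ slightly larger than $\min_\Sigma \phi$, the reflection of $\Sigma \cap \{\phi<\alpha\}$ lies in the interior of $\Omega$, and $\langle \partial_\phi,\nu \rangle<0$ on $\Sigma \cap \{\phi \leq \alpha\}$. We increase $\alpha$ until one of these properties first fails. The reflected cap then touches $\Sigma$ from the inside, with the same normal, at an interior point or at a boundary point. Near this point, write both hypersurfaces as graphs. The symmetric matrices with eigenvalues in $\Gamma$ form a convex set, and $F_i>0$. Hence the difference of the two graphs solves a linear elliptic equation. As usual, the strong maximum principle, the Hopf lemma, and the connectedness of $\Sigma$ imply that $\Sigma$ is symmetric about $\{\phi=\alpha\}$. By the choice of $\alpha$, we have $\langle \partial_\phi,\nu \rangle \neq 0$ wherever $\phi \neq \alpha$. In particular, every critical point of $r|_\Sigma$ lies in $\{\phi=\alpha\}$.

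Fix a maximum point $(z_0,r_0)$ of $r|_\Sigma$. The hyperplane of symmetry contains $z_0$ and $\{a,b\}^\perp$, so it has normal $v = \langle z_0,b \rangle \, a - \langle z_0,a \rangle \, b \neq 0$. We may repeat the argument after moving $P$ by any $T \in O(n-1)$ close to the identity. Thus $\Sigma$ is symmetric about $(Tv)^\perp$, and all critical points of $r|_\Sigma$ lie in $(Tv)^\perp$. The directions of the vectors $Tv$ fill an open subset of the unit sphere in $z_0^\perp$, so the corresponding reflections generate $O(n-1)$. Consequently, $\Sigma$ is $O(n-1)$-invariant, and $r|_\Sigma$ has no critical points off the axis.

Finally, every orbit in $\{\rho=\frac{\pi}{2}\}$ meets $P$. Hence $\rho<\frac{\pi}{2}$ on $\Sigma$, and the profile curve is an arc with both ends on $\{\rho=0\}$. \\

To find a half-hyperplane that misses $\Sigma$, we need a fact from Euclidean geometry. It is in the spirit of the theorems of Hadamard and of do Carmo and Warner \cite{dCW}.

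\begin{lemma}
\label{shadow}
Let $x: \Sigma \to \mathbb{R}^n \setminus \{0\}$ be a closed, immersed hypersurface with unit normal $\nu_0$ and shape operator $A_0$. Put $\tau = \langle x,\nu_0 \rangle$. Suppose that $Z = \{\tau=0\}$ is non-empty and that $A_0>0$ at each point of $Z$. Then $x/|x|$ maps both $\{\tau \geq 0\}$ and $\{\tau \leq 0\}$ homeomorphically onto the same compact convex domain $D$ in an open hemisphere.
\end{lemma}

\textbf{Proof.}
The map $x/|x|$ is a local diffeomorphism exactly on $\Sigma \setminus Z$. Along $Z$, the vector $x$ is tangential and $d\tau(x) = \langle A_0 x,x \rangle>0$. So $Z$ is a smooth hypersurface across which $\tau$ changes sign.

At a given point of $Z$, we may assume that $x = |x| \, e_n$ and $\nu_0 = -e_1$. The functions $w_i = x_i/x_n$, $i<n$, are coordinates on the upper hemisphere in which great circles are straight lines. Locally, $\Sigma$ is a graph $w_1 = \gamma(w',x_n)$, where $w' = (w_2,\hdots,w_{n-1})$ and $\gamma$ has a non-degenerate minimum at the given point. By the Morse lemma with parameters, we can replace $x_n$ by a coordinate $\eta$ such that $\gamma = \gamma_0(w') + \eta^2$, where $\gamma_0$ has positive definite Hessian. Then $Z = \{\eta=0\}$, and each side of $Z$ projects homeomorphically onto a relatively open subset of $\{w_1 \geq \gamma_0(w')\}$.

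Let $\Sigma'$ be the closure of a component of $\Sigma \setminus Z$. We pull back the smooth structure and the metric of $S^{n-1}$ by $x/|x|$. This makes $\Sigma'$ a compact manifold of constant curvature $1$ and dimension at least $2$, with non-empty, strictly convex boundary. Any two distinct points of $\Sigma'$ are joined by a shortest path. By strict convexity, this path is a geodesic that meets the boundary at most at its ends. By Bonnet's theorem, its length is at most $\pi$. It projects to an arc of a great circle of the same length, and such an arc has distinct ends. Therefore, $x/|x|$ maps $\Sigma'$ injectively onto a domain $D$ with smooth, strictly convex boundary, and the cone over $D$ is convex. This cone contains no line, since otherwise $\partial D$ would contain an arc of a great circle. Thus $D$ lies in an open hemisphere, and $\partial D$ is connected.

We have shown that each component of $\Sigma \setminus Z$ has connected boundary. Hence there are exactly two components. Their images have the same boundary and each lies in a hemisphere, so they coincide. \\

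We can now prove Theorem \ref{general}. Part (i) follows from Proposition \ref{reflection} and Corollary \ref{no.sphere} in the appendix.

For (ii) and (iii), choose $t(r)$ with $t' = 1/h$, and identify $(z,r) \in M$ with $x = e^{-t(r)} z \in \mathbb{R}^n$. Note that $|x|$ decreases as $r$ increases. The Euclidean metric equals $e^{-2t} \, h^{-2} \, \bar{g}$. If $\nu_0$ is the Euclidean unit normal in the direction of $\nu$, the formula for a conformal change of metric gives
\begin{equation}
\label{conformal}
\tau = \langle x,\nu_0 \rangle = -|x| \, \langle \partial_r,\nu \rangle, \qquad
A_0 = \frac{h}{|x|} \, A + \frac{1+h'}{|x|^2} \, \tau \, \text{\rm id}.
\end{equation}
In view of Proposition \ref{star}, it suffices to derive a contradiction when $\langle \partial_r,\nu \rangle$ is negative somewhere. In that case, $\tau$ takes both signs.

Consider first (ii). By (\ref{conformal}), $A_0>0$ wherever $\tau$ is positive and small. For small $\varepsilon>0$, the parallel hypersurface $x - \varepsilon \, \nu_0$ has support function $\tau-\varepsilon$ and shape operator $A_0 \, (1-\varepsilon A_0)^{-1}$. So Lemma \ref{shadow} applies to it. Letting $\varepsilon \to 0$, we find that the cone $C = \{\alpha \, x : \alpha \geq 0, \ x \in \Sigma\}$ is closed, convex, and contained in a closed half-space. There are two cases.

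\textit{Case 1:} $C$ contains no line. Then $\Sigma$ lies in an open half-space $\{\langle x,a \rangle>0\}$, which contradicts (i).

\textit{Case 2:} $C$ contains the line spanned by a point $\hat{x} \in \Sigma$. Every unit vector $a$ with $C \subset \{\langle x,a \rangle \geq 0\}$ satisfies $\langle \hat{x},a \rangle = 0$, and is therefore normal to $\Sigma$ at $\hat{x}$. Since $\Sigma$ does not lie in a hyperplane, there is only one such $a$. It follows that $C = \{\langle x,a \rangle \geq 0\}$. Hence the set $Y = \Sigma \cap a^\perp$ projects onto a whole great sphere $S^{n-2}$. On the other hand, each point of $Y$ is a critical point of $\langle x,a \rangle|_\Sigma$ at which $\tau=0$. By (\ref{conformal}), the Hessian at this point is a non-zero multiple of $A$. It has rank at least $2$, because $\sigma_2>0$. By the implicit function theorem, $Y$ is covered by finitely many submanifolds of dimension $n-3$. So $Y$ cannot project onto $S^{n-2}$. This proves (ii).

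We turn to (iii). By (\ref{conformal}), Lemma \ref{shadow} applies to $\Sigma$ itself. Thus $\{\pm \langle \partial_r,\nu \rangle \geq 0\}$ is the graph of a function $r_\pm$ on $D$. These functions are continuous on $D$, smooth in its interior, and equal on $\partial D$. Choose $\Psi(r)$ with $\Psi' = h^{-2}$. With respect to the upward normal, the second fundamental form of a graph $r = r(z)$ is a positive multiple of $\frac{h'}{h} \, g_{S^{n-1}} - \nabla^2 (\Psi \circ r)$. Since $A>0$, the function $v = \Psi(r_-) - \Psi(r_+)$ satisfies
\[\nabla^2 v + v \, g_{S^{n-1}} > \Big [ \Big ( \frac{h'}{h} + \Psi \Big )(r_-) - \Big ( \frac{h'}{h} + \Psi \Big )(r_+) \Big ] \, g_{S^{n-1}}.\]
As $(\frac{h'}{h} + \Psi)' = K>0$, the right hand side is non-negative wherever $v \geq 0$. Let $\ell$ be a linear function that is positive on $D$, and recall that $\nabla^2 \ell + \ell \, g_{S^{n-1}} = 0$. If $v \geq 0$ at some interior point, then $v/\ell$ has a non-negative interior maximum. There $\nabla^2 v + v \, g_{S^{n-1}} \leq 0$, which is impossible. Hence $r_- < r_+$ in the interior of $D$. So $\Sigma$ is embedded and lies over an open hemisphere. This contradicts (i), and the proof of Theorem \ref{general} is complete.

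\section{Connected isoperimetric surfaces in the doubled Schwarzschild manifold}

The doubled Schwarzschild manifold is a warped product $S^{n-1} \times \mathbb{R}$ with horizon $\{r=0\}$. Here $h$ is even and analytic, $h'>0$ for $r>0$, and $h^n K$ is a positive constant. We use the following facts (see \cite{BE}): an isoperimetric region is bounded, and outside a closed set of dimension at most $n-8$ its boundary is a smooth, volume preserving stable hypersurface of constant mean curvature. By elliptic regularity, this hypersurface is analytic.

The next proof combines two standard devices: the bisection argument of Hsiang (see \cite{Hutchings}), and a nodal domain argument of the kind used in \cite{Pedrosa-Ritore}.

\begin{proposition}
\label{revolution}
Let $\Omega$ be an isoperimetric region with smooth, connected boundary $\Sigma$. Then $\Sigma$ is an off-center sphere of revolution.
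\end{proposition}

\textbf{Proof.}
Suppose that $\{\langle z,a \rangle=0\}$ bisects the volume of $\Omega$. We may assume that $\Sigma_+ = \Sigma \cap \{\langle z,a \rangle>0\}$ has at most half the area of $\Sigma$. Doubling $\Omega \cap \{\langle z,a \rangle \geq 0\}$ by reflection then gives another isoperimetric region $\Omega'$. The boundary of $\Sigma_+$ in $\Sigma$ separates $\Sigma$, so it has positive $\mathscr{H}^{n-2}$-measure. It therefore contains a regular point of $\partial \Omega'$. By analyticity, $\Sigma$ and $\partial \Omega'$ agree near this point. Hence $\Sigma$ agrees with its mirror image there, and thus everywhere. In other words, every bisecting hyperplane is a hyperplane of symmetry.

By the intermediate value theorem, every great circle contains the normal of a bisecting hyperplane. So we can successively choose orthonormal vectors $a_1,\hdots,a_{n-1}$ that are normal to hyperplanes of symmetry. Let $z_0$ be a unit vector orthogonal to them. The product of the $n-1$ reflections acts as $-1$ on $z_0^\perp$. Consequently, every hyperplane containing $z_0$ is bisecting, and $\Sigma$ is $O(n-1)$-invariant.

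Write $z = \cos \rho \, z_0 + \sin \rho \, \omega$ with $\omega \perp z_0$. The rotations of the plane spanned by $z_0$ and $a_1$ induce the Jacobi field $\varphi = h \, \dot{r} \, \langle \omega,a_1 \rangle$ on $\Sigma$. A single slice does not enclose a bounded region, so $\dot{r}$ has only finitely many zeros. Suppose that one of them lies off the axis. Then the zeros divide the profile curve into at least two arcs. Let $\tilde{\varphi}$ equal $\varphi$ on the part of $\Sigma$ generated by one arc, and $0$ elsewhere. This Lipschitz function has mean zero, and the index form vanishes on it. By stability, it minimizes the index form among functions of mean zero. Hence the Jacobi operator maps $\tilde{\varphi}$ to a constant, and $\tilde{\varphi}$ is analytic. This is absurd.

Thus the profile curve is an arc with ends on the axis, and $\dot{r} \neq 0$ in between. Since $\Omega$ is bounded, the line $\{z_0\} \times \mathbb{R}$ crosses $\Sigma$ an even number of times. After replacing $z_0$ by $-z_0$ if necessary, both ends lie on $\{\rho=0\}$. \\

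Now let $\Omega$ be as in Theorem \ref{isoperimetric}. Its boundary is connected by Theorem \ref{alternative}. By Proposition \ref{revolution}, $\Omega$ is a rotationally symmetric topological ball. By Corollary \ref{symmetric} below, it is symmetric across the horizon. This proves Theorem \ref{isoperimetric}.

\appendix

\section{The profile curve of an off-center sphere of revolution}

Let $\Sigma$ be an off-center sphere of revolution with outward normal $\nu$. We treat two situations together:
\begin{itemize}
\item[(A)] $(M,\bar{g})$ satisfies (H2)--(H4), $\Sigma$ is a Weingarten surface with $F=c$, and $\rho<\frac{\pi}{2}$ on $\Sigma$.
\item[(B)] $\Sigma$ has constant mean curvature $(n-1) \, c$ in the doubled Schwarzschild manifold.
\end{itemize}
In both, $c>0$, as one sees at a maximum point of $|r|$. Define the angle $\theta(s)$ by
\[\dot{r} = -\sin \theta, \qquad h \, \dot{\rho} = \cos \theta, \qquad \theta(0)=0.\]
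Then $0<\theta<\pi$ on $(0,L)$, and $\nu = \cos \theta \, \partial_r + h^{-1} \sin \theta \, \partial_\rho$. The principal curvatures are
\begin{equation}
\label{curvatures}
\lambda = \dot{\theta} + \frac{h'}{h} \, \cos \theta, \qquad \mu = \frac{\sin \theta \, \cot \rho}{h} + \frac{h'}{h} \, \cos \theta,
\end{equation}
with multiplicities $1$ and $n-2$. We put $y = c-\mu$. The two points on the axis are umbilic, so $y$ vanishes there, and $y = O(s)$ as $s \to 0$.

\begin{lemma}
\label{E}
There is a convex function $E \in C^1(\mathbb{R})$ with $E \geq 0$, $E(y) = O(y^2)$ as $y \to 0$, and $E'>-(n-2)$, such that
\[\lambda-\mu = G(y) := (n-1) \, y + E(y)\]
along the profile curve. In situation (B), $E=0$.
\end{lemma}

\textbf{Proof.}
Only (A) needs an argument. As $\Gamma$ is convex and $F_1>0$, the equation $F(\lambda,\mu,\hdots,\mu) = c$ has at most one solution $\lambda = \Lambda(\mu)$. By the implicit function theorem, $\Lambda$ is smooth near the range of $\mu$, which is a compact interval containing $c$. Differentiating the equation once gives $\Lambda'<0$ and, by symmetry, $\Lambda'(c) = -(n-2)$. Differentiating it twice and using (F2) gives $\Lambda'' \geq 0$. Moreover, $\Lambda(c)=c$. We set $E(y) = \Lambda(c-y) - c - (n-2) \, y$ on the range of $y$, and extend $E$ by its tangent lines at the ends. \\

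Let
\[R = h \, \sin \rho, \qquad W = R^{n-1} \, y, \qquad q = \frac{\sin \theta}{\sin \rho}.\]
For hypersurfaces of constant mean curvature in Euclidean space, $W$ is the classical first integral of Delaunay's equation.

\begin{lemma}
\label{ode}
On $(0,L)$, we have
\begin{equation}
\label{system}
\dot{W} = -R^{n-2} \, \dot{R} \, E(y) + R^{n-1} \, K \, \sin \theta \, \cos \theta, \qquad \dot{q} = \frac{\cos \theta}{\sin \rho} \, G(y).
\end{equation}
If $s_*$ denotes the first zero of $\cos \theta$, then $y>0$ on $(0,s_*]$ and $\dot{\theta}(s_*)>0$.
\end{lemma}

\textbf{Proof.}
By (\ref{curvatures}), $\dot{\theta} = \lambda - \mu + h^{-1} \sin \theta \, \cot \rho$. This gives the formula for $\dot{q}$. Next, we have $\dot{R}/R = h^{-1} (\cos \theta \, \cot \rho - h' \sin \theta)$, and so
\begin{align*}
\dot{\mu}
&= \frac{\dot{R}}{R} \, \dot{\theta} + \frac{h' \sin^2 \theta \, \cot \rho}{h^2} - \Big ( \Big ( \frac{h'}{h} \Big )' + \frac{1}{h^2 \sin^2 \rho} \Big ) \sin \theta \, \cos \theta \\
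&= \frac{\dot{R}}{R} \, (\lambda-\mu) - K \, \sin \theta \, \cos \theta.
\end{align*}
The formula for $\dot{W}$ now follows from Lemma \ref{E}.

The zero $s_* \in (0,L)$ exists because $\rho(0) = \rho(L)$. On $(0,s_*)$ we have $\dot{W} + \gamma \, W>0$, where $\gamma = \frac{E(y)}{y} \, \frac{\dot{R}}{R}$, with $\gamma=0$ if $y=0$. The coefficient $\gamma$ is bounded, since $E(y)/y = O(s)$ and $\dot{R}/R = O(1/s)$. As $W(0)=0$, we conclude that $W>0$ on $(0,s_*]$. At $s_*$, this yields $\dot{\theta} = \lambda = c + (n-2) \, y + E(y)>0$. \\

Let $s_1$ be the next zero of $\cos \theta$ after $s_*$, or $s_1=L$ if there is none. Put $\rho_* = \rho(s_*)$ and $\rho_1 = \rho(s_1)$. The function $\rho$ increases on $[0,s_*]$ and decreases on $[s_*,s_1]$. On each of these two arcs, we regard all quantities as functions of $\rho \in [\rho_1,\rho_*]$. We mark them by $+$ on the first arc and by $-$ on the second. On $(\rho_1,\rho_*)$, we then have
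\[r_+>r_-, \qquad \theta_+<\frac{\pi}{2}<\theta_-, \qquad y_+>0.\]
On either arc, (\ref{system}) becomes
\begin{equation}
\label{system.rho}
\frac{dW}{d\rho} = -R^{n-1} E(y) \, (\cot \rho - h' \tan \theta) + h^n K \, q \, \sin^n \rho, \qquad \frac{dq}{d\rho} = \frac{h \, G(y)}{\sin \rho}.
\end{equation}

\begin{proposition}
\label{comparison}
Let $\rho_2 \in [\rho_1,\rho_*)$, and suppose that $h_+>h_-$ on $(\rho_2,\rho_*)$. Then $\sin \theta_+>\sin \theta_-$ on this interval. Moreover, $\rho_2 \neq \rho_1$.
\end{proposition}

\textbf{Proof.}
The functions $U = W_- - W_+$ and $V = q_+ - q_-$ are continuous on $(\rho_2,\rho_*]$, smooth in the interior, and vanish at $\rho_*$. Let $k = (h_+/h_-)^{n-1}$ and $\tilde{y} = k \, y_+>0$. Then $U = R_-^{n-1} \, (y_- - \tilde{y})$, and
\[E(y_-) - E(\tilde{y}) = \beta \, (y_- - \tilde{y}), \qquad \beta = \int_0^1 E' \big ( \tilde{y} + \alpha \, (y_- - \tilde{y}) \big ) \, d\alpha.\]
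The function $\beta$ is bounded, and $n-1+\beta>0$. On $(\rho_2,\rho_*)$, we have $k>h_+/h_->1$. Since $E$ is convex and $E(0)=0$, we get $E(\tilde{y}) \geq k \, E(y_+)$. Therefore,
\begin{equation}
\label{scaling}
R_+^{n-1} \, E(y_+) \leq R_-^{n-1} \, E(\tilde{y}), \qquad h_+ \, G(y_+) < h_- \, G(\tilde{y}).
\end{equation}

We now subtract the equations (\ref{system.rho}) on the two arcs. In situation (A), the term $R^{n-1} E(y) \, h' \tan \theta$ is non-negative on the first arc and non-positive on the second. Furthermore, $\cot \rho>0$, and $(h^n K)_+ \geq (h^n K)_-$ by (H3). In situation (B), $E=0$, $\beta=0$, and $h^n K$ is constant. In both situations, (\ref{scaling}) gives
\begin{align}
-\frac{dU}{d\rho} &\geq \beta \, \cot \rho \; U + (h^n K)_- \, \sin^n \rho \; V, \label{U} \\
-\frac{dV}{d\rho} &> \frac{(n-1+\beta) \, h_-}{R_-^{n-1} \, \sin \rho} \; U. \label{V}
\end{align}
The coefficients are locally bounded on $(\rho_2,\rho_*]$. The coefficient of $V$ in (\ref{U}) and that of $U$ in (\ref{V}) are positive. Hence the function $\zeta = \max\{-U,0\} + \max\{-V,0\}$ satisfies $-\frac{d\zeta}{d\rho} \leq C \, \zeta$ almost everywhere, with $C$ locally bounded on $(\rho_2,\rho_*]$. Since $\zeta(\rho_*)=0$, Gronwall's inequality shows that $U \geq 0$ and $V \geq 0$.

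By (\ref{V}), $V$ is strictly decreasing, and thus positive, on $(\rho_2,\rho_*)$. This is the first assertion. Next, $U \geq 0$ means that $y_- \geq \tilde{y}>0$, so $\beta \geq 0$. By (\ref{U}), $U$ is also strictly decreasing and positive.

Suppose finally that $\rho_2=\rho_1$. If $s_1<L$, then $\rho_1>0$ and $\sin \theta_- = 1$ at $\rho_1$. This contradicts $V(\rho_1)>0$. If $s_1=L$, then $\rho_1=0$. Since $y$ is bounded, $U \to 0$ as $\rho \to 0$. This is impossible for a positive decreasing function. \\

\begin{corollary}
\label{no.sphere}
Situation (A) does not occur.
\end{corollary}

\textbf{Proof.}
By (H2), $h_+>h_-$ on all of $(\rho_1,\rho_*)$. This contradicts Proposition \ref{comparison}. \\

\begin{corollary}
\label{symmetric}
In situation (B), $\Sigma$ is invariant under $r \mapsto -r$.
\end{corollary}

\textbf{Proof.}
Suppose that $r(s_*)>0$. Then $h_+>h_-$ for $\rho$ slightly smaller than $\rho_*$. Let $(\rho_2,\rho_*) \subset (\rho_1,\rho_*)$ be the largest interval on which this inequality holds. By Proposition \ref{comparison}, $\rho_2>\rho_1$, so $h_+=h_-$ at $\rho_2$. Consider the odd, increasing function $t(r) = \int_0^r h^{-1}$. On $(\rho_2,\rho_*)$ we have $\sin \theta_+>\sin \theta_-$, and hence
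\[\frac{d}{d\rho} \, \big ( t(r_+) + t(r_-) \big ) = -\tan \theta_+ - \tan \theta_- < 0.\]
Thus $t(r_+) + t(r_-) > 2 \, t(r(s_*))>0$ at $\rho_2$. It follows that $r_+>|r_-|$, and so $h_+>h_-$, at $\rho_2$. This is a contradiction.

Hence $r(s_*) \leq 0$. Since $r$ decreases along the profile curve, all points where $\partial_r$ is tangent to $\Sigma$ lie in $\{r \leq 0\}$. The same is true for the mirror image of $\Sigma$, so $r(s_*)=0$. Therefore, the profile curve crosses the horizon orthogonally. The assertion follows from the uniqueness theorem for the ordinary differential equation $\lambda + (n-2) \, \mu = (n-1) \, c$.

\end{document}
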